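# A short proof of the Carai–Moraschini theorem on free pseudocomplemented distributive lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carai and Moraschini characterized the finite subalgebras of the free pseudocomplemented distributive lattice. From this they obtained a description of the models of its universal theory, a recursive axiomatization, and decidability. We give a short, self-contained proof of all these results. Their inductive construction is replaced by one explicit map on the faces of a simplex. As by-products we answer two of their questions: the theory is not finitely axiomatizable, and it is coNEXP-complete.

## 1. The theorem and what is new

A *p-algebra*, or pseudocomplemented distributive lattice, is a bounded distributive lattice with an operation $\neg$ such that $a\le\neg b$ if and only if $a\wedge b=0$. These algebras form a finitely based variety. Let $F_n\subseteq F_\omega$ be the free p-algebras on $n$ and on countably many generators. Let $T$ be the set of universal sentences true in $F_\omega$. For a p-algebra $A$, let $A_*$ be its poset of prime filters.

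For a point $x$ of a finite poset $X$, let $M(x)$ be the set of maximal points $m\ge x$. A *section at $x$* assigns to each nonempty $Y\subseteq M(x)$ a point $s_x(Y)\in X$ so that

* **(S1)** $s_x(Y)\ge x$ and $M(s_x(Y))=Y$;
* **(S2)** if $Y\subseteq Z$, then $s_x(Z)\le s_x(Y)$.

Following [1, Definition 5.1], $X$ has a *free skeleton* if it has a least element $\bot$ and a section $s_x$ at every point $x$, such that

* **(S3)** if $y\in X$ and $M(y)\subseteq Y\subseteq\max X$, then $s_\bot(Y)\le y$.

**Theorem 1** (Carai and Moraschini [1]).

* (a) *A finite p-algebra $A$ embeds in $F_\omega$ if and only if $A_*$ has a free skeleton.*
* (b) *The models of $T$ are the p-algebras $A$ such that $B_*$ has a free skeleton for every finite subalgebra $B$ of $A$.*
* (c) *$T$ is decidable.*
* (d) *$T$ has an explicit recursive axiomatization, given as (A0)–(A2) in Section 4.*

**Previous work.** To my knowledge, the proof in [1] is the only one in the literature. It rests on Priestley's duality [7] and on the description of free p-algebras by Urquhart [8] and Davey and Goldberg [2].

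Its hard part is the "if" direction of (a), proved by induction on the number of maximal points of $A_*$. The inductive step covers $A_*$ by certain upsets and downsets. It then places disjoint copies of duals of smaller free algebras inside the dual of a larger one, maps them onto these pieces, and extends the resulting partial map in two stages. The structural axiomatization in [1] also uses the description of join-irreducibles by terms due to Kowalski and Słomczyńska [4].

**What is new.**

1. The hard direction of (a) follows from a single three-case formula (Lemma 4). There is no induction and no extension lemma. The formula also gives an embedding of $A$ in $F_n$ as soon as $n\ge1+2\log_2|A_*|$.
2. Decidability follows directly from this bound, without enumerating proofs. The axiomatization needs no description of join-irreducibles by terms.
3. Section 5, which is not needed for Theorem 1, settles two problems left open in [1]. The theory $T$ is not finitely axiomatizable, and it is coNEXP-complete.

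The proofs of (b) and of the "only if" direction of (a) are essentially those of [1], written out in full. No result of [1] is assumed. Our proof of Theorem 1 takes for granted only the prime filter theorem and Birkhoff's duality for finite distributive lattices.

## 2. Two classical facts

The two facts below are quoted without proof in [1]. We include their short proofs for completeness.

The upsets of a finite poset $X$ form a p-algebra $\mathrm{Up}(X)$, in which
$$\neg U=\{x: M(x)\cap U=\varnothing\}.\tag{1}$$
By Birkhoff duality, $A\cong\mathrm{Up}(A_*)$ for every finite p-algebra $A$, and $\mathrm{Up}(X)_*\cong X$.

A *morphism* of finite posets is an order-preserving map $f$ such that $f[M(p)]=M(f(p))$ for all $p$. Morphisms compose.

**Fact 2** (Priestley [7]). *For finite posets $X$ and $P$, the algebra $\mathrm{Up}(X)$ embeds in $\mathrm{Up}(P)$ if and only if there is a surjective morphism $P\to X$.*

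*Proof.* The bounded lattice embeddings are the maps $f^{-1}$ with $f\colon P\to X$ order-preserving and surjective. By (1), $f^{-1}$ preserves $\neg$ exactly when $f[M(p)]$ and $M(f(p))$ meet the same upsets for every $p$. This holds if $f$ is a morphism. Conversely, suppose it holds, and apply it to the upsets $\{m\}$ with $m\in\max X$. For maximal $p$ it shows that $f(p)$ is maximal. For arbitrary $p$ it then shows that the two sets are equal. ∎

Let $[n]=\{1,\dots,n\}$, and let $\wp_n$ be its power set. Put
$$P_n=\{(u,C): u\in\wp_n,\ \varnothing\ne C\subseteq\wp_n,\ u\subseteq v\text{ for all }v\in C\}.$$
Order $P_n$ by letting $(u,C)\le(v,D)$ when $u\subseteq v$ and $C\supseteq D$. Its least element is $(\varnothing,\wp_n)$, and
$$M(u,C)=\{(v,\{v\}):v\in C\}.\tag{2}$$

**Fact 3** (Urquhart [8]; see also [2]). $F_n\cong\mathrm{Up}(P_n)$.

*Proof.* Let $G_i=\{(u,C):i\in u\}$. These upsets generate $\mathrm{Up}(P_n)$, because
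$$\{(v,\{v\})\}=\bigcap_{i\in v}G_i\cap\bigcap_{i\notin v}\neg G_i,\qquad {\uparrow}(u,C)=\bigcap_{i\in u}G_i\cap\bigcap_{v\notin C}\neg\{(v,\{v\})\}.$$

Let $a_1,\dots,a_n$ lie in any p-algebra. For a prime filter $p$, let $M(p)$ be the nonempty set of maximal proper filters containing $p$. These are prime. We have $\neg a\in p$ if and only if no $q\in M(p)$ contains $a$. Indeed, if $\neg a\notin p$, then $a\wedge b\ne0$ for all $b\in p$, so $p\cup\{a\}$ extends to a maximal proper filter. The other direction is clear.

Put $u(p)=\{i:a_i\in p\}$ and $\tau(p)=(u(p),\{u(q):q\in M(p)\})\in P_n$. By (2), $\tau[M(p)]=M(\tau(p))$. Induction on terms $t$ now gives
$$t(\bar a)\in p\iff\tau(p)\in t(\bar G).$$
Prime filters separate elements, so $t(\bar G)=t'(\bar G)$ implies $t(\bar a)=t'(\bar a)$. Thus $G_i\mapsto a_i$ extends to a homomorphism. ∎

A $k$-generated p-algebra $B$ is a quotient of $F_k$, so it is finite. Distinct prime filters of $B$ have distinct preimages in $F_k$, so
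$$|B_*|\le|P_k|\le2^{k+2^k}.\tag{3}$$

## 3. The construction

For a finite nonempty set $E$, let $\Delta(E)$ be the poset of its nonempty subsets, called *faces*, ordered by reverse inclusion. Thus $M(C)=\{\{e\}:e\in C\}$. These posets are known as Medvedev frames (see [5]). Gyenis [3] has used them for a different purpose in the theory of p-algebras.

**Lemma 4.** *If a finite poset $X$ has a free skeleton, then there is a surjective morphism $\Delta(E)\to X$ with $|E|\le2|X|^2$.*

*Proof.* Redefining $s_x(M(x))$ to be $x$ preserves (S1)–(S3), so assume that $s_x(M(x))=x$ for all $x$. Let $E$ be the union of the disjoint *blocks*
$$E_x=\{x\}\times M(x)\times\{0,1\}\qquad(x\in X).$$
The last factor only ensures that no block is a singleton. Put $g(x,m,i)=m$, and define $f\colon\Delta(E)\to X$ by
$$f(C)=\begin{cases}g(e)&\text{if }C=\{e\},\\ s_x(g[C])&\text{if }|C|\ge2\text{ and }C\subseteq E_x,\\ s_\bot(g[C])&\text{if }C\text{ meets more than one block.}\end{cases}$$
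In each case $M(f(C))=g[C]=f[M(C)]$, using (S1). The map is surjective because $f(E_x)=s_x(M(x))=x$.

It remains to check that $f(C)\le f(D)$ when $C\supseteq D$.

* If $D$ is a singleton, then $f(D)\in g[C]=M(f(C))$.
* If $|D|\ge2$ and $C\subseteq E_x$, then both values are given by $s_x$, and (S2) applies.
* If $C$ meets more than one block, then (S3) applies, because $M(f(D))=g[D]\subseteq g[C]$. ∎

**Lemma 5.** *If $2^n\ge|E|$, then $\mathrm{Up}(\Delta(E))$ embeds in $F_n$.*

*Proof.* Choose a surjection $h\colon\wp_n\to E$. By (2), the map $(u,C)\mapsto h[C]$ is a morphism $P_n\to\Delta(E)$. It sends $(\varnothing,h^{-1}[D])$ to $D$, so it is surjective. Apply Facts 2 and 3. ∎

## 4. Proof of Theorem 1

### (a) Finite subalgebras

Let $X=A_*$. If $X$ has a free skeleton, then Lemma 4, Fact 2 and Lemma 5 give embeddings
$$A\hookrightarrow\mathrm{Up}(\Delta(E))\hookrightarrow F_n\qquad\text{whenever }2^n\ge2|A_*|^2.\tag{4}$$

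Conversely, suppose $A$ embeds in $F_\omega$. Being finite, it embeds in some $F_n$, so there is a surjective morphism $f\colon P_n\to X$. Put $g(v)=f(v,\{v\})$. By (2), $M(f(u,C))=g[C]$. The point $\bot=f(\varnothing,\wp_n)$ is least in $X$.

For each $x\in X$ fix a preimage $(u,C)$, choosing $(\varnothing,\wp_n)$ for $\bot$. For nonempty $Y\subseteq M(x)=g[C]$, set
$$s_x(Y)=f(u,\,C\cap g^{-1}[Y]).$$
Since $g[C\cap g^{-1}[Y]]=Y$ and $f$ preserves order, this is well defined and satisfies (S1) and (S2). If $y=f(v,D)$ and $M(y)=g[D]\subseteq Y$, then $(\varnothing,g^{-1}[Y])\le(v,D)$. Applying $f$ gives (S3). ∎

### (b) Models

Let $A\models T$. Then $A$ is a p-algebra. For a finite subalgebra $B$ of $A$, the statement "no subalgebra is isomorphic to $B$" is a universal sentence that fails in $A$. It therefore fails in $F_\omega$, and $B_*$ has a free skeleton by (a).

Conversely, suppose that the duals of all finite subalgebras of a p-algebra $A$ have free skeletons. A universal sentence that fails in $A$ fails in a finitely generated, hence finite, subalgebra. By (a) it fails in $F_\omega$. So $A\models T$. ∎

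### (c) Decidability

Let $\varphi$ be a universal sentence with $k$ variables, and put $N=1+2k+2^{k+1}$. If $\varphi$ fails in $F_\omega$, then it fails in a $k$-generated subalgebra. By (a), (3) and (4), that subalgebra embeds in $F_N$. Hence $\varphi\in T$ if and only if $\varphi$ holds in $F_N\cong\mathrm{Up}(P_N)$, which is an explicitly given finite algebra. ∎

### (d) Axioms

For $k\ge1$, let $\sigma_k$ be the following first-order sentence. Join-irreducibles are understood to be nonzero.

> For every join-irreducible $a$ and all distinct atoms $b_1,\dots,b_k\le a$, there are join-irreducibles $c_I\le a$, for $\varnothing\ne I\subseteq[k]$, such that the atoms below $c_I$ are exactly the $b_i$ with $i\in I$, and $c_I\le c_J$ whenever $I\subseteq J$.

Let $\sigma_k^n$ be the sentence

> For all $z_1,\dots,z_n$, if $\{z_1,\dots,z_n\}$ contains $0,1$ and is closed under $\wedge,\vee,\neg$, then $\sigma_k$ holds with all quantifiers restricted to $\{z_1,\dots,z_n\}$.

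Restricted quantifiers are finite conjunctions and disjunctions, so $\sigma_k^n$ is universal. It says that every subalgebra with at most $n$ elements satisfies $\sigma_k$. The axioms are:

* **(A0)** the finitely many identities defining p-algebras, and $0\ne1$;
* **(A1)** for all $x,y,z$, if $\neg x=y\vee z$, then $\neg x=y$ or $\neg x=z$;
* **(A2)** $\sigma_k^n$ for all $k,n\ge1$.

This set is recursive. It expresses the same conditions on finite subalgebras that underlie the axiomatization in [1, §7], with a more direct coding into universal sentences.

A p-algebra satisfies these axioms if and only if each of its finite subalgebras satisfies $0\ne1$, (A1) and all $\sigma_k$. By (b), it suffices to show that a finite algebra $\mathrm{Up}(X)$ satisfies these conditions exactly when $X$ has a free skeleton.

The join-irreducibles of $\mathrm{Up}(X)$ are the sets ${\uparrow}x$. Its atoms are the sets $\{m\}$ with $m$ maximal. By (1), its elements of the form $\neg U$ are the sets
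$$R(Y)=\{y:M(y)\subseteq Y\}\qquad(Y\subseteq\max X).$$
The three conditions therefore say, respectively, that:

* $X$ is nonempty;
* $R(Y)$ has a least element $r(Y)$ whenever $Y\ne\varnothing$;
* there is a section at every point.

A free skeleton gives all three, with $r=s_\bot$. Conversely, assume all three. Then $\bot=r(\max X)$ is least in $X$. We have $M(r(Y))=Y$ because $Y\subseteq R(Y)$. For $Y\subseteq Z$ we have $r(Z)\le r(Y)$ because $R(Y)\subseteq R(Z)$. So $r$ is a section at $\bot$, and it satisfies (S3) by definition. ∎

This completes the proof of Theorem 1.

## 5. Two by-products

Carai and Moraschini [1, end of §7] ask whether $T$ is finitely axiomatizable and what its complexity is. We answer both questions.

For the first, we use the familiar strategy of bounding the number of variables, as was done for Medvedev's logic in [5].

**Theorem 6.** *For no $k$ is $T$ axiomatized by universal sentences with at most $k$ variables. In particular, $T$ is not finitely axiomatizable.*

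*Proof.* Let $N=|P_k|+2$. Form $X$ by adding a point $\ast$ to $\Delta([N])$. The only point strictly below $\ast$ is $[N]$, and the points strictly above it are the faces with at most $N-2$ elements. Then $|M(\ast)|=N$, but no $y\ge\ast$ has $|M(y)|=N-1$. So there is no section at $\ast$, and $\mathrm{Up}(X)\not\models T$.

Let $B$ be a $k$-generated subalgebra of $\mathrm{Up}(X)$. Take a surjective morphism $f\colon X\to B_*$, and put $g(i)=f(\{i\})$. As in the proof of Theorem 1(a), for each face $C$ the map $Y\mapsto f(C\cap g^{-1}[Y])$ is a section at $f(C)$. For $C=[N]$ it satisfies (S3), since $M(f(y))\subseteq Y$ implies $g^{-1}[Y]\le y$. When $y=\ast$, this holds because then $g^{-1}[Y]=[N]$.

By (3) there is a face $D$ with $|D|\le N-2$ and $g[D]=\max B_*$. Then $f(\ast)\le f(D)$ and $M(f(\ast))=M(f(D))$. So the section at $f(D)$ is also a section at $f(\ast)$. Hence $B_*$ has a free skeleton, and $B$ embeds in $F_\omega$.

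Thus $\mathrm{Up}(X)$ satisfies every sentence of $T$ with at most $k$ variables. This proves the first assertion, and the second follows by compactness. ∎

**Theorem 7.** *$T$ is coNEXP-complete.*

*Proof.* By Theorem 1(a) and Lemmas 4 and 5, an existential sentence holds in $F_\omega$ if and only if it holds in some $\mathrm{Up}(\Delta(E))$. We show that deciding this is NEXP-complete.

An element $U$ of $\mathrm{Up}(\Delta(E))$ is a family of faces closed under taking nonempty subsets. Call $e$ a *vertex* of $U$ if $\{e\}\in U$. Then $\neg U$ consists of the faces containing no vertex of $U$.

*Upper bound.* Suppose an existential sentence with $t\ge1$ subterms has a witness in $\mathrm{Up}(\Delta(E))$. Let $\mathcal U$ be the set of values of these subterms. Choose faces $C_1,\dots,C_r$, with $1\le r\le t^2$, such that any two distinct members of $\mathcal U$ differ on some $C_j$.

Let $E'$ be a disjoint union of sets $E_1,\dots,E_r$, each of size $t+1$. Choose $g\colon E'\to E$ such that $g[E_j]\subseteq C_j$, and such that $g[E_j]$ contains a vertex of each $U\in\mathcal U$ that has a vertex in $C_j$. Define $c\colon\Delta(E')\to\Delta(E)$ by
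$$c(D)=g[D]\cup\bigcup\{C_j:E_j\subseteq D\}.$$
This map preserves order, so $c^{-1}$ is a bounded lattice homomorphism. Since $c(E_j)=C_j$, the map $c^{-1}$ is injective on $\mathcal U$.

For $U\in\mathcal U$, the face $c(D)$ contains a vertex of $U$ if and only if $g[D]$ does. Also $c(\{e\})=\{g(e)\}$. Hence $c^{-1}(\neg U)=\neg c^{-1}(U)$. So $c^{-1}$ carries the witness to a witness in $\mathrm{Up}(\Delta(E'))$, where $|E'|\le t^2(t+1)$. Such a witness can be guessed and checked in exponential time.

*Lower bound.* We reduce from succinct 3-colourability, which is NEXP-complete [6]. An instance is a Boolean circuit $\Gamma$ with $2k$ inputs, $k\ge1$. The question is whether some $\chi\colon\{0,1\}^k\to\{1,2,3\}$ satisfies $\chi(u)\ne\chi(v)$ whenever $\Gamma(u,v)=1$.

Using auxiliary variables $\bar z$ for gates, compute in polynomial time a CNF
$$\Theta(w_1,\dots,w_{2k},p_1,p_2,p_3,q_1,q_2,q_3,\bar z)$$
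such that, writing $\bar w=(u,v)$, the formula $\exists\bar z\,\Theta$ says:

> If $u=v$, then $p_j\leftrightarrow q_j$ for all $j$. If $\Gamma(u,v)=1$, then there is no $j$ for which $p_j$ and $q_j$ are both true.

Now regard these as p-algebra variables, and add variables $a_\ell$ for $\ell\in L=[2k]\times\{0,1\}$. To *impose* a clause $\bigwedge S\to\bigvee S'$ *on* a set $I\subseteq[2k]$ means to require
$$\bigwedge_{i\in I}(\neg a_{i0}\vee\neg a_{i1})\wedge\bigwedge S\ \le\ \bigvee_{i\in I}(\neg a_{i0}\wedge\neg a_{i1})\vee\bigvee S'.\tag{5}$$
Let $I_1=[k]$ and $I_2=[2k]\setminus[k]$. Our existential sentence, computable in polynomial time, asserts that the following system has a solution:

* the $a_\ell$ are nonzero with pairwise meets $0$, and $w_i=\neg a_{i0}$ for all $i$;
* the clauses saying "exactly one $p_j$ is true" are imposed on $I_1$;
* the clauses saying "exactly one $q_j$ is true" are imposed on $I_2$;
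* the clauses of $\Theta$ are imposed on $[2k]$.

For $u,v\in\{0,1\}^k$, put $C_u=\{(i,u_i):i\in[k]\}$ and $D_v=\{(k+i,v_i):i\in[k]\}$.

Suppose the system has a solution in $\mathrm{Up}(\Delta(E))$. Choose a vertex of each $a_\ell$ and name it $\ell$, so that $L\subseteq E$. Say that a variable is true at a face if the face belongs to its value. A face $C\subseteq L$ lies in $\neg a_\ell$ if and only if $\ell\notin C$. For such a face, (5) therefore says exactly this: if $C$ contains precisely one of $(i,0),(i,1)$ for each $i\in I$, then the clause is true at $C$.

Let $\chi(u)$ be the unique $j$ with $C_u\in p_j$, and let $\chi'(v)$ be the unique $j$ with $D_v\in q_j$. The face $C_u\cup D_v$ lies in exactly one $p_j$ and exactly one $q_j$. By closure under subsets, these are $p_{\chi(u)}$ and $q_{\chi'(v)}$. At this face, $\bar w$ has truth values $(u,v)$. So $\Theta$ forces $\chi=\chi'$ and makes $\chi$ a proper colouring.

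Conversely, let $\chi$ be a proper colouring. For each $(u,v)$, fix a satisfying assignment of $\Theta$ with $\bar w=(u,v)$ in which the true colour variables are exactly $p_{\chi(u)}$ and $q_{\chi(v)}$. Take $E=L$, $a_\ell=\{\{\ell\}\}$ and $w_i=\neg a_{i0}$. Let the other variables be the upsets generated by the following faces:

* for $p_j$, the faces $C_u\cup(I_2\times\{0,1\})$ with $\chi(u)=j$;
* for $q_j$, the faces $(I_1\times\{0,1\})\cup D_v$ with $\chi(v)=j$;
* for each auxiliary variable $z$, the faces $C_u\cup D_v$ whose assignment makes $z$ true.

A face whose intersection with $I_1\times\{0,1\}$ is $C_u$ lies in $p_j$ exactly when $j=\chi(u)$. The analogous statement holds for $q_j$. The faces $C_u\cup D_v$ are pairwise incomparable, so each carries its chosen assignment. Hence all the required instances of (5) hold. ∎
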